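\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sat}{sat}

\title{Planted linear sections of varieties}
\author{Claude}
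\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of recovering general points of a variety $X\subset\CC^N$ from a linear space of dimension $R$ in which they have been planted. For an arbitrary irreducible nondegenerate cone $X$, we prove that the Hilbert function inequality which certifies that a general linear space avoids $X$ also bounds the degree in which planted points are recovered by linear algebra, whatever their number. This extends a theorem of Derksen, Johnston and Lovitz to the planted case, a problem raised by Dastidar, Weicht and Wein. We also bound the saturation degree of these sections. We then give two consequences: (1) for every family of such varieties defined in bounded degree, we determine the exact density $R/N$ up to which a bounded degree suffices; (2) for every proper irreducible variety of tensors that is stable under linear maps, such as matrices of rank at most $r$, and for finite unions of such varieties, the planted points are found in polynomial time up to $R=(1-\varepsilon)N$.
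\end{abstract}

\section{Introduction}

Many decomposition problems reduce to intersecting a known algebraic variety with a given linear space. For instance, if a tensor is a sum $\sum_i v_i\otimes w_i$ where the $v_i$'s are matrices of small rank and the $w_i$'s are linearly independent, then the span of the $v_i$'s can be read off from the tensor, and it remains to find the matrices of small rank in this span. This approach goes back at least to De Lathauwer \cite{DL}. Computing such intersections is NP-hard in the worst case \cite{BFS}, so one looks for algorithms that are efficient on general inputs.

More precisely, let $V$ be a complex vector space of dimension $N$, let $X\subset V$ be an irreducible cone spanning $V$, and let $0\le s\le R$ be integers. A \emph{planted subspace of type $(R,s)$} is the span $\Lambda$ of $s$ general points of $X$ and $R-s$ general vectors of $V$. If $R\le\codim X$, then $X\cap\Lambda$ consists of the multiples of the $s$ planted points. The problem is to compute these points from an arbitrary basis of $\Lambda$. The standard method restricts the equations of $X$ of some degree $t$ to $\Lambda$ and does linear algebra with them. It is known as the level $t$ of the \emph{Nullstellensatz hierarchy} and costs $N^{O(t)}$ operations. The question is thus how large $R$ can be if $t$ is to remain bounded.

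Johnston, Lovitz and Vijayaraghavan \cite{JLV} analyzed the lowest level. If $X$ is cut out by $\delta\binom{N+D-1}{D}$ independent forms of degree $D$ and has no equation of lower degree, they recover the planted points for $R\le\delta(N+D-1)/D!$. For large matrices of rank at most $r$, this bound is asymptotic to $N/((r+1)!)^2$. For $r=1$, Dastidar, Weicht and Wein \cite{DWW} raised it from $N/4$ to $N/2$, and showed that the lowest level fails beyond $N/\sqrt2$. For $r=1$ and $s=R$, a conjecture of Telen and Vannieuwenhoven \cite{TV} predicts the behavior in higher degrees. For arbitrary varieties, the higher levels were analyzed by Derksen, Johnston and Lovitz \cite{DJL} when \emph{nothing is planted}. Denoting by $h$ the Hilbert function of $X$, they show that if
\begin{equation}\label{eq:main}
h(k)<\binom{N-R+k}{k},
\end{equation}
then the level $k$ certifies that a general subspace of dimension $R$ meets $X$ only at the origin. For a list of classical varieties of tensors, they deduce that a bounded level suffices up to $R=(1-\varepsilon)N$. The extension of these results to $s>0$ is posed as an open problem in \cite[\S1.3]{DWW}.

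Inequality \eqref{eq:main} is also the hypothesis of the Eakin--Sathaye theorem \cite{ES}, which Caviglia \cite{Cav} derived from Green's hyperplane restriction theorem \cite{Green}. The conclusion there is that a linear section is empty, whereas a planted subspace is a special one, which may even be spanned by points of $X$. Our first main result is that the same inequality nevertheless controls planted subspaces; see Theorem \ref{thm:main} and Proposition \ref{prop:algo}.

\begin{theorem*}
Let $X\subset V$ be an irreducible cone spanning $V$ and cut out, as a set, by forms of degree $D$. If \eqref{eq:main} holds for some $k\ge2$, then for every $0\le s\le R$ the intersection of $X$ with a planted subspace of type $(R,s)$ is computed by linear algebra in degree $(k-2)D+2$, with $N^{O(kD)}$ operations.
\end{theorem*}

The proof has two steps. We first exchange the planted points with other points of $X$ to show that, in the coordinates given by the planted points, the equations of $X$ generate all squarefree monomials of degree $k$. The other monomials involve fewer than $k$ variables, and we remove them by means of Macaulay's bound on the spans of fewer than $k$ points. If the equations are generically reduced, a refinement of the second step shows that the ideal of the section is saturated from degree $(k-1)(D+1)-1$ on (Theorem \ref{thm:sat}).

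We draw two consequences. The first one concerns \emph{thresholds}. To a family of irreducible nondegenerate cones defined in bounded degree we attach a number $\gamma\in[0,1]$ that depends only on their Hilbert functions. We prove that planted subspaces of density $R/N$ below $1-\gamma$ are solved in bounded degree, and that no bounded degree suffices above this density (Theorem \ref{thm:threshold}). In particular, the threshold does not depend on the number of planted points.

The second one concerns \emph{tensor varieties}, i.e.~closed conditions on ordinary, symmetric or alternating tensors of a fixed order that are preserved by linear maps. By combining our method with the theorem of Bik, Draisma and Eggermont on bounded strength \cite{BDE}, we get the following; see Theorem \ref{thm:tensor} and Corollary \ref{cor:poly}.

\begin{theorem*}
Let $X$ be a finite union of proper irreducible tensor varieties and let $\varepsilon>0$. General points of $X$ planted in a subspace of dimension $R\le(1-\varepsilon)N$ are recovered, for $N$ large, with a number of operations which is polynomial in $N$.
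\end{theorem*}

Thus, for matrices of rank at most $r$ the density $1/((r+1)!)^2$ is replaced by $1-\varepsilon$. All our statements are about general inputs and exact computations. The problem in \cite{DWW} also asks about robustness to noise, which we do not address.

Section \ref{sec:prelim} gathers the classical tools we need. The degree bound is proved in Section \ref{sec:restriction} and the saturation bound in Section \ref{sec:sat}. Section \ref{sec:threshold} is devoted to thresholds, and Section \ref{sec:tensors} to tensor varieties and low-rank decompositions.

\section{Preliminaries on linear sections}\label{sec:prelim}

In this section we set up the notation, recall two classical results and explain how a degree bound yields an algorithm.

\paragraph{Cones and their sections.}
We set $S=\Sym(V^*)$. A \emph{cone} is a Zariski closed subset of $V$ that is stable under scalar multiplication; it is \emph{nondegenerate} if it spans $V$. Dimensions of cones are affine dimensions. A property holds for a \emph{general} point of an irreducible variety if it holds on a dense open subset.

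\begin{notation}\label{not}
Throughout, $J\subset S$ is a homogeneous ideal, not necessarily radical, with zero set $X$, and $h(k)=\dim(S/J)_k$. We fix $D\ge2$ such that the forms in $J_D$ have zero set $X$, and we say that $J$ \emph{cuts out $X$ in degree $D$}. We also fix $1\le R\le N$ and set $c=N-R$.

Let $Q=\CC[y_1,\dots,y_R]$. For $v=(v_1,\dots,v_R)\in V^R$, we denote by $\Lambda$ the span of the $v_i$'s and by $J(v)\subset Q$ the ideal generated by the polynomials $f(y_1v_1+\dots+y_Rv_R)$, $f\in J$. For a set of indices $T$, we write $y_T=\prod_{i\in T}y_i$ and we denote by $\Lambda_T$ the span of the $v_i$'s with $i\in T$.
\end{notation}

If the $v_i$'s are linearly independent, then $Q/J(v)$ is the ring $A_\Lambda=S/(J+I_\Lambda)$, where $I_\Lambda$ is the ideal of $\Lambda$. For each $t$, the space $J(v)_t$ is the image of a matrix whose entries are polynomials in $v$. Hence its dimension is lower semicontinuous, and the set of those $v$ for which it contains a given form is constructible. We will also use that general points of at most $N$ irreducible nondegenerate cones are linearly independent.

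\begin{lemma}[Trisecant lemma, {\cite[Proposition 2.6]{CC}}, {\cite[Theorem 4.6.14]{FOV}}]\label{lem:trisecant}
If $X$ is irreducible and nondegenerate and $j\le\codim X$, then the span of $j$ general points $v_1,\dots,v_j$ of $X$ meets $X$ in $\CC v_1\cup\dots\cup\CC v_j$.
\end{lemma}

\begin{remark}\label{rem:dim}
By Noether normalization, $h(k)\ge\binom{\dim X-1+k}{k}$. Therefore \eqref{eq:main} implies that $\dim X\le c$, i.e.~that $R\le\codim X$.
\end{remark}

\paragraph{The Macaulay bound.}
The next statement is classical (see \cite{Lazard,Chardin}); we recall its proof.

\begin{lemma}\label{lem:macaulay}
Let $B$ be a polynomial ring in $j$ variables with homogeneous maximal ideal $\mathfrak n$, and let $\mathfrak a$ be an ideal generated by forms of degree $D$ such that $\dim B/\mathfrak a\le1$. Then $H^0_{\mathfrak n}(B/\mathfrak a)=\mathfrak a^{\sat}/\mathfrak a$ vanishes in degrees $t>j(D-1)$. In particular, if $\dim B/\mathfrak a=0$, then $(B/\mathfrak a)_t=0$ in these degrees.
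\end{lemma}

\begin{proof}
Let $K_\bullet$ be the Koszul complex of the generators of $\mathfrak a$, and consider the two spectral sequences of the \v{C}ech--Koszul double complex. The modules $H_q(K_\bullet)$ have dimension at most $1$, so the sequence with second page $H^p_{\mathfrak n}(H_q(K_\bullet))$ degenerates at this page. The other one has a single nonzero row $H^j_{\mathfrak n}(K_\bullet)$. Hence $H^0_{\mathfrak n}(B/\mathfrak a)$ is a subquotient of $H^j_{\mathfrak n}(K_j)$. This module is a sum of copies of $H^j_{\mathfrak n}(B)(-jD)$, so it vanishes in degrees $t>jD-j$.
\end{proof}

\paragraph{The solving degree.}
The cost of computing $X\cap\Lambda$ is governed by the following integer.

\begin{definition}
The \emph{solving degree} $\sd(\Lambda)$ of a subspace $\Lambda\subset V$, with respect to $J$, is the least $t$ such that $(A_\Lambda/\ell A_\Lambda)_t=0$ for some, equivalently for a general, linear form $\ell$. It is infinite if there is no such $t$.
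\end{definition}

As in \cite{JLV}, we count exact arithmetic operations and we allow eigenvalue computations. The next proposition is a version of the eigenvalue method for polynomial systems \cite{Lazard,BT}.

\begin{proposition}\label{prop:algo}
Suppose given a basis of $\Lambda$, an integer $t\ge\sd(\Lambda)$, bases of $J_{t-1}$, $J_t$ and $J_D$, and a general linear form $\ell$. Then $X\cap\Lambda$ can be computed with $N^{O(t+D)}$ arithmetic operations, together with the computation of the eigenvalues of $R=\dim\Lambda$ matrices of size at most $N^t$.
\end{proposition}

\begin{proof}
Let $A=A_\Lambda$ and let $z_1,\dots,z_R$ be the coordinates in the given basis. Multiplication by $\ell$ maps $A_{t-1}$ onto $A_t$. Compute a section $\pi:A_t\to A_{t-1}$ of this map, and the endomorphisms $M_i=z_i\pi$ of $A_t$.

Let $p\in X\cap\Lambda$ be nonzero. Evaluation at $p$ is a nonzero linear form $e_p$ on $A_t$. Since $f(p)=\ell(p)(\pi f)(p)$ for all $f\in A_t$, we have $\ell(p)\ne0$ and we may assume that $\ell(p)=1$. Then $e_p\circ M_i=z_i(p)e_p$. So the coordinates of $p$ are the eigenvalues of a common eigenvector of the transposes of the $M_i$'s.

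For each $i$, the common eigenspaces of the transposes of $M_1,\dots,M_i$ are in direct sum, so at most $\dim A_t$ of them are nonzero. They are obtained by intersecting those of the previous step with the eigenspaces of the transpose of $M_i$. For $i=R$ we get at most $\dim A_t\le N^t$ candidates for $p$, and we keep those at which $J_D$ vanishes.
\end{proof}

We note that the surjectivity of $\ell$ is checked by a rank computation, and that it certifies that the output is the whole intersection.

\section{A restriction theorem}\label{sec:restriction}

In this section we bound the solving degree of planted subspaces. With a view to Section \ref{sec:tensors}, we allow the points to be taken from different cones. We begin with the squarefree monomials.

\begin{lemma}\label{lem:squarefree}
Let $Z_1,\dots,Z_R\subset V$ be irreducible nondegenerate cones and let $k\ge2$. Assume that one of the following conditions holds:
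\begin{itemize}
\item[a)] $Z_1=\dots=Z_R$ and $h(k)<\binom{c+k}{k}$,
\item[b)] $h(k)\le(c/k)^k$.
\end{itemize}
Then, for general $v\in Z_1\times\dots\times Z_R$, the ideal $J(v)$ contains all squarefree monomials of degree $k$.
\end{lemma}

\begin{proof}
We may assume that $k\le R$ and, after renumbering, it is enough to treat the monomial $y_1\cdots y_k$. Suppose that the claim fails for it. By constructibility, there is then a dense open subset $\Omega\subset Z_1\times\dots\times Z_R$ such that $y_1\cdots y_k\notin J(v)$ for all $v\in\Omega$. Set
\[
F=\{k+1,\dots,R\},\qquad E=\{1,\dots,k\}\cup\{R+1,\dots,N\},
\]
so that $|E|=c+k$. We extend the list of cones to $Z_1,\dots,Z_N$ and define a family $\mathcal F$ of $k$-subsets of $E$ as follows. In case a), all the $Z_j$'s are equal and $\mathcal F$ consists of all the $k$-subsets of $E$. In case b), choose disjoint subsets $E_1,\dots,E_k$ of $E$ of cardinality $\lfloor c/k\rfloor+1$ with $i\in E_i$. Set $Z_j=Z_i$ for $j\in E_i$, and $Z_j=V$ for the other $j\in E$. Let $\mathcal F$ consist of the sets having one element in each $E_i$, ordered accordingly. In both cases $|\mathcal F|>h(k)$.

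Let $(v_1,\dots,v_N)$ be a general point of $Z_1\times\dots\times Z_N$. It is a basis of $V$, by means of which we identify $S$ with $\CC[y_1,\dots,y_N]$. For every $T\in\mathcal F$, the tuple $((v_j)_{j\in T},(v_j)_{j\in F})$ lies in $\Omega$. This means that
\begin{equation}\label{eq:notin}
y_T\notin J+(y_j\,:\,j\in E\setminus T).
\end{equation}
For every $T'\in\mathcal F$ different from $T$, the monomial $y_{T'}$ belongs to $(y_j:j\in E\setminus T)$. So \eqref{eq:notin} shows that the monomials $y_T$, $T\in\mathcal F$, are linearly independent modulo $J$. Hence $h(k)\ge|\mathcal F|$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:solving}
Under the hypotheses of Lemma \ref{lem:squarefree}, assume that the $Z_i$'s are contained in $X$ and that, for general $v\in Z_1\times\dots\times Z_R$,
\begin{equation}\label{eq:small}
X\cap\Lambda_T=\bigcup_{i\in T}\CC v_i\quad\text{for all $T$ such that }1\le|T|\le k-1.
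\end{equation}
Then, for every $0\le s\le R$ and general $v\in Z_1\times\dots\times Z_s\times V^{R-s}$, the nonzero points of $X\cap\Lambda$ are the nonzero multiples of $v_1,\dots,v_s$, and $\sd(\Lambda)\le(k-2)D+2$.
\end{proposition}

\begin{proof}
Assume first that $s=R$. By Lemma \ref{lem:squarefree}, a point $\sum y_iv_i$ of $X$ has at most $k-1$ nonzero coordinates, so the first claim follows from \eqref{eq:small}.

Set $\ell=y_1+\dots+y_R$ and $t=(k-2)D+2$. We show that every monomial $\mu$ of degree $t$ lies in $J(v)+(\ell)$, by descending induction on the cardinality $j$ of its support $T$. If $j\ge k$, this is Lemma \ref{lem:squarefree}. If $j\le k-1$, write $\mu=y_T\mu'$. The ring $B=Q/(\ell,\,y_l:l\notin T)$ is a polynomial ring in $j-1$ variables. As $\ell$ does not vanish at any $v_i$, \eqref{eq:small} shows that the images in $B$ of the forms in $J_D$ have no common zero besides the origin. Moreover,
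\[
\deg\mu'=t-j=(j-1)(D-1)+1+(k-1-j)D>(j-1)(D-1).
\]
By Lemma \ref{lem:macaulay}, $\mu'\in J(v)+(\ell)+(y_l:l\notin T)$. Multiplying by $y_T$, we see that $\mu$ is congruent modulo $J(v)+(\ell)$ to a linear combination of monomials of degree $t$ whose supports strictly contain $T$. This completes the induction.

Now let $s$ be arbitrary. The equality $(J(v)+(\ell))_t=Q_t$ is an open condition on $v$. We have just found a point of the irreducible variety $Z_1\times\dots\times Z_s\times V^{R-s}$ at which it holds, so it holds at a general point. Thus $\sd(\Lambda)\le t$.

It remains to describe $X\cap\Lambda$. Let $\Lambda_0$ be the span of $v_1,\dots,v_s$. By the case $s=R$, the nonzero points of $X\cap\Lambda_0$ are multiples of these vectors. Both a) and b) imply \eqref{eq:main}, so by Remark \ref{rem:dim} the closure of the image of $X$ in $V/\Lambda_0$ is a cone of dimension at most $c$. As $\Lambda/\Lambda_0$ is a general subspace of codimension $c$, it meets this cone only at the origin. Hence $X\cap\Lambda\subset\Lambda_0$.
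\end{proof}

We are now ready to prove our first main result.

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible nondegenerate cone, cut out by $J$ in degree $D$. Assume that $h(k)<\binom{N-R+k}{k}$ for some $k\ge2$. Then, for every $0\le s\le R$, a planted subspace $\Lambda$ of type $(R,s)$ contains no nonzero point of $X$ besides the multiples of the planted points, and
\[
\sd(\Lambda)\le(k-2)D+2.
\]
\end{theorem}

\begin{proof}
We have $R\le\codim X$ by Remark \ref{rem:dim}, so \eqref{eq:small} holds for $Z_1=\dots=Z_R=X$ by Lemma \ref{lem:trisecant}. Apply Proposition \ref{prop:solving}.
\end{proof}

Already for $k=D$, this gains a factor of about $(D-1)!$ on the range of \cite[Theorem 2]{JLV} and removes the hypothesis on the equations of lower degree, at the price of a larger exponent in the cost.

\begin{corollary}
Let $X$ be an irreducible nondegenerate cone which is the zero set of $\delta\binom{N+D-1}{D}$ independent forms of degree $D$, and let $J$ be the ideal they generate. If $R\le\delta N/D$, then planted subspaces of type $(R,s)$ have solving degree at most $(D-1)^2+1$.
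\end{corollary}

\begin{proof}
We have $h(D)=(1-\delta)\binom{N+D-1}{D}$, and
\[
\binom{c+D}{D}\Big/\binom{N+D-1}{D}=\prod_{i=1}^D\frac{c+i}{N-1+i}>\Big(1-\frac RN\Big)^D\ge1-\delta .
\]
So Theorem \ref{thm:main} applies with $k=D$.
\end{proof}

\section{Saturation of planted sections}\label{sec:sat}

The algorithm of \cite{JLV} relies on the equality $\dim(A_\Lambda)_t=s$. It says that the dual of $(A_\Lambda)_t$ is spanned by the $t$-th powers of the planted points, which are then found by simultaneous diagonalization. In this section we prove this equality in higher degrees. We say that $J_D$ is \emph{generically reduced} if the differentials of its elements cut out the tangent space $T_pX$ at a general point $p$ of $X$.

\begin{theorem}\label{thm:sat}
Under the hypotheses of Theorem \ref{thm:main}, assume that $J_D$ is generically reduced. If $s<R$, assume moreover that \eqref{eq:main} holds with $R+1$ in place of $R$. Then a planted subspace $\Lambda$ of type $(R,s)$ satisfies
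\[
\dim(A_\Lambda)_t=s\quad\text{for all }t\ge t_1:=(k-1)(D+1)-1.
\]
\end{theorem}

\begin{proof}
Assume first that $s=R$. Let $\mm=(y_1,\dots,y_R)$ and let $P=(y_iy_l:i\ne l)$ be the ideal of the coordinate points. We have $J(v)\subset P$ and we must show that $P_t\subset J(v)$ for $t\ge t_1$. Since $R\le\codim X$ and $X$ is nondegenerate, for each $i$ the general points $v_l$, $l\ne i$, are linearly independent modulo $T_{v_i}X$. Together with Lemma \ref{lem:trisecant}, this shows that $J_D$ defines in $\PP(\Lambda)$ the reduced scheme of the coordinate points. The same is then true in every $\PP(\Lambda_T)$.

We first show that $J(v)$ contains a power of $P$ in degrees $t\ge t_1$. Set $b=(k-1)(D-1)+1\ge2$. For $2\le|T|\le k-1$, Lemma \ref{lem:macaulay} applied on $\Lambda_T$ gives
\begin{equation}\label{eq:step}
P\,\mm^{b-2}\subset J(v)+\sum_{l\notin T}y_l\,\mm^{b-1}.
\end{equation}
We claim that $y_TP^{k-|T|}\mm^{b-2}\subset J(v)$ whenever $2\le|T|\le k$. For $|T|=k$ this is Lemma \ref{lem:squarefree}. The other cases follow by descending induction, after multiplying \eqref{eq:step} by $y_TP^{k-|T|-1}$. The case $|T|=2$ gives $P^{k-1}\mm^{b-2}\subset J(v)$. As $2(k-1)+b-2=t_1$, we obtain
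\begin{equation}\label{eq:power}
(P^{k-1})_t\subset J(v)\quad\text{for all }t\ge t_1.
\end{equation}

Next, we show that $P\,\mm^D\subset J(v)+P^2$. Write a monomial of degree $D+2$ as $y_{a_1}\cdots y_{a_{D+2}}$ with $a_1\le\dots\le a_{D+2}$. If all its exponents are at most $D$, then $a_1\ne a_{D+1}$ and $a_2\ne a_{D+2}$, so it lies in $P^2$. The other monomials in $P_{D+2}$ are the $y_i^{D+1}y_l$ with $l\ne i$. Since the $i$-th coordinate point is reduced, $J(v)_D$ contains a form $y_i^{D-1}y_l+g$ where $g$ has degree at most $D-2$ in $y_i$. All the exponents in the monomials of $y_i^2g$ are at most $D$, so $y_i^{D+1}y_l\in J(v)+P^2$, as required.

It follows that $(P^a)_t\subset J(v)+P^{a+1}$ for $a\ge1$ and $t\ge2a+D$. Since $t_1-2(k-2)-D=(k-2)(D-1)\ge0$, we may apply this with $a=1,\dots,k-2$ for any $t\ge t_1$. Together with \eqref{eq:power}, this gives $P_t\subset J(v)$.

Now assume that $s<R$, and apply the above to $R+1$ general points $v_1,\dots,v_{R+1}$ of $X$. In their span, consider the hyperplane $\Lambda'$ of equation $y_{s+1}+\dots+y_{R+1}=0$. It has dimension $R$, it contains $v_1,\dots,v_s$, and $(A_{\Lambda'})_{t_1}$ is spanned by $y_1^{t_1},\dots,y_s^{t_1}$. By semicontinuity on $X^s\times V^{R-s}$, a planted subspace $\Lambda$ of type $(R,s)$ satisfies $\dim(A_\Lambda)_{t_1}\le s$. By Theorem \ref{thm:main} we have $\sd(\Lambda)\le t_1$, so $\dim(A_\Lambda)_t$ does not increase for $t\ge t_1$. It is at least $s$, because $X\cap\Lambda$ contains $s$ linearly independent points.
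\end{proof}

\section{The threshold of a family of varieties}\label{sec:threshold}

In this section we show that the condition in Theorem \ref{thm:main} is asymptotically the best possible one. Consider irreducible nondegenerate cones $X_n\subset\CC^{N_n}$, with $N_n\to\infty$, that are cut out by ideals $J^{(n)}$ in a degree $D$ independent of $n$. Denote by $h_n$ the corresponding Hilbert functions and set
\[
\rho_k=\limsup_{n\to\infty}\frac{k!\,h_n(k)}{N_n^k},\qquad\gamma=\inf_{k\ge2}\rho_k^{1/k}\in[0,1].
\]

\begin{theorem}\label{thm:threshold}
Let $0<\alpha<1$.
\begin{itemize}
\item[i)] If $\alpha<1-\gamma$, there is an integer $t$ such that, for all large $n$ and all $s\le R\le\alpha N_n$, planted subspaces of type $(R,s)$ have solving degree at most $t$.
\item[ii)] If $\alpha>1-\gamma$, then for every $t$ there are infinitely many $n$ such that all subspaces of dimension at least $\alpha N_n$ have solving degree greater than $t$.
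\end{itemize}
\end{theorem}

\begin{proof}
For i), choose $k\ge2$ such that $\rho_k<(1-\alpha)^k$. For large $n$ we have
\[
h_n(k)<\frac{((1-\alpha)N_n)^k}{k!}<\binom{N_n-R+k}{k},
\]
and Theorem \ref{thm:main} applies.

Suppose that ii) fails for some $t$. Then, for all large $n$, there are $c_n\le(1-\alpha)N_n+1$ linear forms modulo which $S/J^{(n)}$ vanishes in degree $t$. By the graded Nakayama lemma, $S/J^{(n)}$ is generated in degrees less than $t$ over a polynomial ring in $c_n$ variables. Hence, for $k\ge t$,
\[
h_n(k)\le\sum_{i<t}\binom{N_n+i-1}{i}\binom{c_n+k-i-1}{k-i},
\quad\text{so that}\quad
\rho_k\le\sum_{i<t}\binom ki(1-\alpha)^{k-i}.
\]
The $k$-th root of the last sum tends to $1-\alpha$ as $k\to\infty$. Thus $\gamma\le1-\alpha$, a contradiction.
\end{proof}

\begin{example}
Let $X_n\subset\CC^{2n}$ be a general complete intersection of $n$ quadrics. For fixed $k$, its ideal has dimension $O(n^{k-1})$ in degree $k$, so $\gamma=1$. Thus no positive density is reached in bounded degree, although the planted points are determined by $\Lambda$ up to density $1/2$. In contrast, Lemma \ref{lem:hilbert} below shows that $\gamma=0$ for proper irreducible tensor varieties.
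\end{example}

\section{Application to tensor varieties}\label{sec:tensors}

Fix $d\ge2$ and let $\mathcal T$ be one of the functors
\[
U\mapsto\Sym^dU,\qquad U\mapsto{\textstyle\bigwedge^d}U,\qquad(U_1,\dots,U_d)\mapsto U_1\otimes\dots\otimes U_d.
\]
In the third case, spaces and linear maps are understood to be $d$-tuples, and $\CC^n$ stands for $(\CC^n,\dots,\CC^n)$. A \emph{tensor variety} $X$ assigns to each finite-dimensional $U$ a closed subset $X(U)\subset\mathcal T(U)$, in such a way that $\mathcal T(\varphi)$ maps $X(U)$ into $X(U')$ for every linear map $\varphi:U\to U'$. We write $V_n=\mathcal T(\CC^n)$, $X_n=X(\CC^n)$ and $N=\dim V_n$. We say that $X$ is \emph{proper} if $X_n\ne V_n$ for some $n$, and \emph{irreducible} if all the cones $X_n$ are irreducible and some of them is nonzero. A nonzero $X_n$ is nondegenerate, because $V_n$ is an irreducible representation of the group of automorphisms of $\CC^n$.

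\begin{notation}\label{not:tensor}
In what follows, $X=X^1\cup\dots\cup X^m$ is a union of proper irreducible tensor varieties, none of which is contained in another one. We take for $J$ the vanishing ideal of $X_n$, and we denote its Hilbert function by $h_n$.
\end{notation}

Examples are the Segre, Veronese, Grassmann and Chow varieties and their secant varieties, tensor network varieties with bounded bond dimensions, and the varieties of biseparable tensors or of tensors of bounded slice rank. For a fixed number of factors of equal dimension, this setting contains all the examples listed in \cite[Example 1.1]{DJL}.

\subsection{The solving degree}

We will use the two following theorems.

\begin{theorem}[Draisma \cite{Draisma}]\label{thm:draisma}
There is an integer $D$ such that, for all $n$, $X_n$ is the zero set of polynomials of degree at most $D$.
\end{theorem}

\begin{theorem}[Bik--Draisma--Eggermont \cite{BDE}]\label{thm:strength}
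There is an integer $q$ such that, for all $n$, every element of $X_n$ is a sum of $q$ products of two tensors of positive orders. Here the product is the symmetric product, the exterior product, or the tensor product along some partition of the $d$ factors into two parts, according to $\mathcal T$.
\end{theorem}

The next two lemmas provide the hypotheses of Proposition \ref{prop:solving}.

\begin{lemma}\label{lem:hilbert}
There is a constant $C_1\ge2$ such that $h_n(k)\le(C_1N/k^2)^k$ for all large $n$ and all $1\le k\le n$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:strength}, each irreducible cone $X^\alpha_n$ lies in the closure of the image of a map $(a_j,b_j)_j\mapsto\sum_{j=1}^q\beta_j(a_j,b_j)$, where the $\beta_j:A_j\times B_j\to V_n$ are bilinear. For large $n$, the spaces $A_j$ and $B_j$ have dimension at least $n$, and $\dim A_j\dim B_j\le n^d\le2\,d!\,N$. The pull-back by this map of a form of degree $k$ belongs to
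\[
\bigoplus_{k_1+\dots+k_q=k}\ \bigotimes_{j=1}^q\big(\Sym^{k_j}A_j^*\otimes\Sym^{k_j}B_j^*\big),
\]
and it is zero only if the form vanishes on $X^\alpha_n$. Since $\binom{a+i-1}{i}\le(2a)^i/i!$ for $i\le a$, we get
\[
h_n(k)\le m\,(8\,d!\,N)^k\sum_{k_1+\dots+k_q=k}\frac1{(k_1!\cdots k_q!)^2}\le m\,(8\,d!\,N)^k\,\frac{q^{2k}}{k!^2}.
\]
As $k!\ge(k/e)^k$, we may take $C_1=8e^2q^2m\,d!$.
\end{proof}

\begin{lemma}\label{lem:spans}
There is an integer $n_0$ with the following property. If $n\ge jn_0$ and $v_i$ is a general point of $X^{\alpha_i}_n$ for $i=1,\dots,j$, then the span of the $v_i$'s meets $X_n$ in $\CC v_1\cup\dots\cup\CC v_j$.
\end{lemma}

\begin{proof}
By functoriality, $X^\alpha_n=X^\alpha_{n'}\cap V_n$ for $n\le n'$. So we can choose $n_0$ such that the cones $X^\alpha_{n_0}$ are nonzero and different from $V_{n_0}$, and none contains another. They are nondegenerate, hence not closed under addition. Choose general points $u_i\in X^{\alpha_i}_{n_0}$. Then $u_i$ is a nonzero smooth point of $X_{n_0}$, which lies on no other component, and $u_i+u_l\notin X^{\alpha_i}_{n_0}$ whenever $i\ne l$ and $\alpha_i=\alpha_l$.

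Split off $j$ blocks of size $n_0$ from $\CC^n$, and let $v_i$ be the copy of $u_i$ in the $i$-th block. Given endomorphisms $\varphi_1,\dots,\varphi_j$ of $\CC^{n_0}$, consider the map $\CC^n\to\CC^{n_0}$ which is $\varphi_i$ on the $i$-th block and zero on the remaining coordinates. It induces a linear map
\begin{equation}\label{eq:blocks}
V_n\to V_{n_0},\qquad v_i\mapsto\mathcal T(\varphi_i)u_i,
\end{equation}
which sends $X_n$ into $X_{n_0}$. We claim that, for these special $v_i$'s, the subscheme of $\PP^{j-1}$ defined by $J(v)$ is the reduced scheme of the $j$ coordinate points.

Suppose that $\sum y_iv_i\in X^\beta_n$ with, say, $y_1y_2\ne0$. Taking scalar maps in \eqref{eq:blocks}, we find that $u_1$, $u_2$ and $u_1+u_2$ belong to $X^\beta_{n_0}$, which contradicts the choice of the $u_i$'s. Next, suppose that $\sum_{i\ge2}y_iv_i$ belongs to the Zariski tangent space of $X_n$ at $v_1$ with, say, $y_2\ne0$. Take $\varphi_1$ to be the identity and $\varphi_i=0$ for $i>2$. We find that $\mathcal T(\varphi_2)u_2\in T_{u_1}X_{n_0}$ for all $\varphi_2$. These vectors span $V_{n_0}$, which is impossible because $u_1$ is a smooth point of $X_{n_0}\ne V_{n_0}$. This proves the claim.

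By semicontinuity in the projective family defined by $J(v)$ over $X^{\alpha_1}_n\times\dots\times X^{\alpha_j}_n$, the general fiber is finite of length at most $j$. As it contains the $j$ coordinate points, it contains no other point.
\end{proof}

\begin{theorem}\label{thm:tensor}
With Notation \ref{not:tensor}, there is a constant $C$, depending only on $X$, with the following property. Let $R\ge1$ be such that $N-R\ge CN/n$, let $0\le s\le R$, and choose cones $Z_1,\dots,Z_s$ among $X^1_n,\dots,X^m_n$. Then, for general $v\in Z_1\times\dots\times Z_s\times V_n^{R-s}$, the nonzero points of $X_n\cap\Lambda$ are the nonzero multiples of $v_1,\dots,v_s$, and
\[
\sd(\Lambda)\le\frac{CN}{N-R}.
\]
\end{theorem}

\begin{proof}
Let $D\ge2$, $C_1$ and $n_0$ be as in Theorem \ref{thm:draisma}, Lemma \ref{lem:hilbert} and Lemma \ref{lem:spans}. Take $C\ge2C_1\max(n_0,D)$, large enough for Lemma \ref{lem:hilbert} to hold for all $n>C$; the hypothesis on $R$ forces $n>C$. Set $c=N-R$ and $k=\lceil C_1N/c\rceil$. Then $2\le k\le2C_1N/c\le n/n_0$. Choose $Z_{s+1},\dots,Z_R$ arbitrarily among the $X^\alpha_n$'s. By Lemma \ref{lem:hilbert}, $h_n(k)\le(c/k)^k$, which is condition b) of Lemma \ref{lem:squarefree}. Condition \eqref{eq:small} holds by Lemma \ref{lem:spans}. So Proposition \ref{prop:solving} applies, and it gives $\sd(\Lambda)\le kD\le CN/c$.
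\end{proof}

\subsection{Recovery and low-rank decompositions}

We now turn to algorithms, in the model of Proposition \ref{prop:algo}. The reduction of the decomposition problem in ii) below to the problem in i) is the one used in \cite{DL,JLV}.

\begin{corollary}\label{cor:poly}
Fix $X$ as in Notation \ref{not:tensor} and $\varepsilon>0$. For all large $n$ and all $R\le(1-\varepsilon)N$, the following tasks are performed in polynomial time.
\begin{itemize}
\item[i)] Given any basis of a subspace $\Lambda$ as in Theorem \ref{thm:tensor}, compute $v_1,\dots,v_s$ up to order and scaling, and certify that $X_n\cap\Lambda$ contains nothing besides their multiples.
\item[ii)] Given $\tau=\sum_{i=1}^Rv_i\otimes w_i\in V_n\otimes W$, where the $v_i$'s are general points of components of $X_n$ and the $w_i$'s are linearly independent, compute the summands, and certify that $\tau$ has no other such expression with at most $R$ terms and first factors in $X_n$.
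\end{itemize}
\end{corollary}

\begin{proof}
For $n\ge C/\varepsilon$, Theorem \ref{thm:tensor} gives $\sd(\Lambda)\le C/\varepsilon$. So i) follows from Proposition \ref{prop:algo}, provided that we can list the equations of $X_n$ of any fixed degree $t$. They are spanned by weight vectors for the diagonal torus of $\mathrm{GL}_n$, and each of these involves at most $dt$ of the indices $1,\dots,n$. By functoriality, for $n\ge dt$ they are thus spanned by the pull-backs of the equations of degree $t$ of $X_{dt}$ along the $\binom n{dt}$ coordinate projections $\CC^n\to\CC^{dt}$. The latter equations do not depend on $n$.

For ii), the image of the map $W^*\to V_n$ defined by $\tau$ is the span $\Lambda$ of the $v_i$'s. We recover the $v_i$'s by i), and then the $w_i$'s by solving a linear system. In any other expression with at most $R$ terms, the span of the first factors contains $\Lambda$. So these factors form a basis of $\Lambda$ made of points of $X_n$, and they are the $v_i$'s up to order and scaling.
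\end{proof}

\begin{example}
For matrices the constants are explicit, and the format need not be square. Let $X$ be the cone of $n_1\times n_2$ matrices of rank at most $r$ and let $J$ be its ideal, which is generated by the minors of size $D=r+1$. Let $0<\varepsilon<1$ and $k=\lceil11r^2/\varepsilon\rceil$, and assume that $n_1,n_2\ge k$ and $R\le(1-\varepsilon)N$, where $N=n_1n_2$. Writing the points of $X$ as products of an $n_1\times r$ matrix and an $r\times n_2$ matrix, and using that $4e<11$, we get
\[
h(k)\le\binom{rn_1+k-1}{k}\binom{rn_2+k-1}{k}\le\frac{(4r^2N)^k}{k!^2}\le\frac{(\varepsilon N)^k}{k!}<\binom{N-R+k}{k}.
\]
By Theorem \ref{thm:main}, planted subspaces of type $(R,s)$ have solving degree at most $11r^2(r+1)/\varepsilon$. Arguing as in Corollary \ref{cor:poly}, we deduce that a general $n_1\times n_2\times n_3$ tensor which is a sum of
\[
R\le\min\{(1-\varepsilon)n_1n_2,\ n_3\}
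\]
terms of multilinear rank $(r,r,1)$ is decomposed in polynomial time. The corresponding range in \cite{JLV} is about $n_1n_2/36$ for $r=2$ and $n_1n_2/576$ for $r=3$. The leading constant cannot be improved further, since a subspace of dimension greater than $(n_1-r)(n_2-r)+1$ always contains infinitely many non-proportional matrices of rank at most $r$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BT} M.~R. Bender and S.~Telen. Yet another eigenvalue algorithm for solving polynomial systems. arXiv:2105.08472.

\bibitem{BDE} A.~Bik, J.~Draisma and R.~H. Eggermont. Polynomials and tensors of bounded strength. \emph{Commun. Contemp. Math.} 21 (2019). arXiv:1805.01816.

\bibitem{BFS} J.~F. Buss, G.~S. Frandsen and J.~O. Shallit. The computational complexity of some problems of linear algebra. \emph{J. Comput. System Sci.} 58 (1999), 572--596.

\bibitem{Cav} G.~Caviglia. A theorem of Eakin and Sathaye and Green's hyperplane restriction theorem. arXiv:math/0510397.

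\bibitem{Chardin} M.~Chardin. Some results and questions on Castelnuovo--Mumford regularity. In \emph{Syzygies and Hilbert functions}, Chapman \& Hall/CRC, 2007, 1--40.

\bibitem{CC} L.~Chiantini and C.~Ciliberto. Weakly defective varieties. \emph{Trans. Amer. Math. Soc.} 354 (2002), 151--178.

\bibitem{DWW} J.~Dastidar, T.~Weicht and A.~S. Wein. Improving the threshold for finding rank-1 matrices in a subspace. arXiv:2504.17947.

\bibitem{DL} L.~De Lathauwer. A link between the canonical decomposition in multilinear algebra and simultaneous matrix diagonalization. \emph{SIAM J. Matrix Anal. Appl.} 28 (2006), 642--666.

\bibitem{DJL} H.~Derksen, N.~Johnston and B.~Lovitz. $\mathcal X$-arability of mixed quantum states. arXiv:2409.18948.

\bibitem{Draisma} J.~Draisma. Topological Noetherianity of polynomial functors. \emph{J. Amer. Math. Soc.} 32 (2019), 691--707.

\bibitem{ES} P.~Eakin and A.~Sathaye. Prestable ideals. \emph{J. Algebra} 41 (1976), 439--454.

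\bibitem{FOV} H.~Flenner, L.~O'Carroll and W.~Vogel. \emph{Joins and intersections}. Springer, 1999.

\bibitem{Green} M.~Green. Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann. In \emph{Algebraic curves and projective geometry}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem{JLV} N.~Johnston, B.~Lovitz and A.~Vijayaraghavan. Computing linear sections of varieties: quantum entanglement, tensor decompositions and beyond. In \emph{Proceedings of FOCS 2023}. arXiv:2212.03851.

\bibitem{Lazard} D.~Lazard. R\'esolution des syst\`emes d'\'equations alg\'ebriques. \emph{Theoret. Comput. Sci.} 15 (1981), 77--110.

\bibitem{TV} S.~Telen and N.~Vannieuwenhoven. A normal form algorithm for tensor rank decomposition. \emph{ACM Trans. Math. Software} 48 (2022).

\end{thebibliography}

\end{document}
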